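\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Lipschitz extension from Hilbert space into $L_q$ for $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipschitz maps from subsets of Hilbert space into $L_q$ extend with bounded
loss when $q\le 2$, and need not extend when $2<q<\infty$. We quantify this
failure. For every net in $\ell_2^n$, the optimal loss has order
$n^{(q-2)/(4(q-1))}$. For subsets whose diameter is at most $1/\e$ times their
minimal distance, the worst loss has order $1/\e$, which is as bad as for
arbitrary Banach space targets. For $n$-point subsets, the worst loss lies
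between $(\log n)^{(q-2)/(4(q-1))}$ and $(\log n)^{(q-2)/(2q)}$. This improves
the exponents $(q-2)/q^2$ and $1/2$ due to Naor and to Lee and Naor, but does
not determine the true exponent. The lower bounds use Rosenthal's complemented
subspaces of $L_q$. The upper bounds use a moment estimate for reversible
Markov chains with short steps, and hold for every target with modulus of
convexity of power type $q$.
\end{abstract}

\section{Introduction}

The following parameters measure the cost of extending a Lipschitz map. We use
the notation of Naor and Rabani~\cite{NR}.

\begin{definition}
Let $X$ be a metric space, $A\subseteq X$, and let $Z$ be a Banach space.
Denote by $e(X,A,Z)$ the infimum of those $K$ for which every $1$-Lipschitz
$f:A\to Z$ has a $K$-Lipschitz extension to $X$. Write $e(X,Z)$ for the
supremum of $e(X,A,Z)$ over all $A$, and $e_n(X,Z)$ for its supremum over sets
of at most $n$ points. Write $e_\e(X,Z)$ for its supremum over
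{\bf $\e$-discrete} sets, those in which distinct points are at distance at
least $\e\,\mathrm{diam}(A)$.
\end{definition}

Ball~\cite{ball} used Markov chains to prove that $e(\ell_2,L_q)<\infty$ for
$1<q\le2$. Naor, Peres, Schramm and Sheffield~\cite{NPSS} replaced $\ell_2$ by
$L_p$, $2<p<\infty$, answering a question of Johnson and
Lindenstrauss~\cite{JL}. The endpoint $q=1$ was settled recently by
Naor~\cite{deholder}; see also~\cite{OAI}. For $2<q<\infty$ one has
$e(\ell_2,L_q)=\infty$ (see~\cite{naor01}), and the problem is to find the rate
at which extension fails. It appears in the list of open problems
of~\cite{NR}.

Throughout, $2<q<\infty$. The implicit constants in $\lesssim$, $\gtrsim$ and
$\asymp$ may depend on $q$ and, when there is a target $Z$, on its modulus of
convexity. We call $Z$ {\bf $q$-convex} if this modulus has power type $q$. The
spaces $\ell_q$ and $L_q$ and their closed subspaces are $q$-convex. An
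{\em $r$-net} of $X$ is an $r$-separated subset that comes within distance $r$
of every point of $X$. Our first result gives the exact rate for nets.

\begin{theorem}\label{thm:net}
For every $r>0$ and every $r$-net $\cN$ of $\ell_2^n$,
\[
e(\ell_2^n,\cN,\ell_q)\asymp n^{\frac{q-2}{4(q-1)}}.
\]
The upper bound holds for every $q$-convex Banach space in place of $\ell_q$.
\end{theorem}

For arbitrary subsets we prove the following.

\begin{theorem}\label{thm:finite}
For every $q$-convex Banach space $Z$ we have
$e(\ell_2^n,Z)\lesssim n^{\frac{q-2}{2q}}$. Moreover, for $n\ge2$,
\begin{equation}\label{eq:two}
(\log n)^{\frac{q-2}{4(q-1)}}\lesssim e_n(\ell_2,\ell_q)
\lesssim(\log n)^{\frac{q-2}{2q}}.
\end{equation}
The lower bound holds for every infinite dimensional Banach space in place of
$\ell_2$. For $1\le p\le2$,
\begin{equation}\label{eq:p}
e_n(\ell_p,\ell_q)\gtrsim(\log n)^{\frac{q-p}{pq+2q-2p}}.
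\end{equation}
\end{theorem}

The exponents in~\eqref{eq:two} differ by the factor $2-2/q$. We have not
closed this gap, so the problem for arbitrary $n$-point sets remains open.
When the size of a set is measured by its aspect ratio, the answer is complete.

\begin{theorem}\label{thm:eps}
For every infinite dimensional Banach space $X$ and every $\e\in(0,1/4]$,
\[
e_\e(X,\ell_q)\asymp 1/\e.
\]
\end{theorem}

The upper bound here is due to Johnson and Lindenstrauss~\cite{JL}, and holds
for all Banach space targets. Thus $e_\e(\ell_2,\ell_q)$ jumps from being
bounded to growing at the largest possible rate as soon as $q$ exceeds $2$.
All three theorems hold with $L_q$ in place of $\ell_q$, with the same proofs.

Section~\ref{sec:history} compares these results with earlier work.
Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:markov}
uses Markov chains to remove the small scale oscillation of a map that is
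Lipschitz at large scales. The upper bounds are deduced from this in
Section~\ref{sec:upper}, and Section~\ref{sec:open} lists some open problems.

\section{The linear and Lipschitz extension problems beyond cotype $2$}
\label{sec:history}

Maurey~\cite{maurey} proved that an operator from a subspace of a type $2$
space into a cotype $2$ space extends to the whole space. The theorems
of~\cite{ball,NPSS} are its nonlinear counterparts. When the domain is a
Hilbert space, operators extend into any target by orthogonal projection. The
obstructions studied here therefore have no linear analogue.

The bounds recorded in~\cite{NR} for $1<p\le2<q$ are
\begin{equation}\label{eq:old}
\Bigl(\frac{\log n}{\log\log n}\Bigr)^{\max\left\{\frac1p-\frac12,\,
\frac{q-p}{q^2}\right\}}\lesssim e_n(\ell_p,\ell_q)
\le C_p(\log n)^{1/p}.
\end{equation}
The upper bound is due to Lee and Naor~\cite{LN}. The exponent $1/p-1/2$ comes
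from the linear theory~\cite{JL}, and $(q-p)/q^2$ comes from an example of
Naor~\cite{naor01}; see also~\cite{LN}. For $p,q>2$ the lower exponent
recorded in~\cite{NR} is $(q-2)/q^2$. Since
\[
q^2-(pq+2q-2p)=(q-2)(q-p)>0,
\]
the exponent in~\eqref{eq:p} always exceeds $(q-p)/q^2$.

Naor and Rabani conjecture that $e_n(\ell_p,\ell_q)$ grows faster than
$(\log n)^{1/p-1/2}$ whenever $1\le p\le2<q$. The bound~\eqref{eq:old} gives
this only for $p>3/2$ and a restricted range of $q$. The
bound~\eqref{eq:p} gives it for every $p>\sqrt5-1$ and all large $q$.

For $p=2$ the old lower exponent tends to $0$ as $q\to\infty$, whereas ours
tends to $1/4$. This is the best lower exponent known for maps from Hilbert
space into an arbitrary Banach space. Mendel and Naor~\cite{MN}, building on
Kalton~\cite{kalton}, obtained it with a subspace of $\ell_1$ as the target.
They also showed that the bound $1/\e$ is sharp for general Banach targets.

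Our examples live on a discrete cube with a distant point attached to each
vertex, a type of configuration used in~\cite{JLS,lang,naor01,NR}. The new
feature is the map. We send the coordinates of the cube to independent random
variables that are rarely nonzero. By Rosenthal's theorem~\cite{rosenthal},
their span is complemented in $L_q$ and has an $\ell_q$ norm on sparse vectors
and an $\ell_2$ norm on dense ones. An extension that follows the cube is
penalized by the first norm, and one that collapses it is penalized by the
second.

The upper bounds combine three known ideas. The first is Ball's duality
argument~\cite{ball}, in the form for $q$-convex targets due to Mendel and
Naor~\cite{MN}. We apply it at a single scale. The second is the forward and
backward martingale decomposition of~\cite{NPSS}, which goes back to Lyons and
Zheng~\cite{LZ}. The third is averaging over balls, used for extension
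in~\cite{JLS} and for approximate extension from nets by
Bourgain~\cite{bourgain} and Begun~\cite{begun}.

We quote three inequalities. Rosenthal's inequality~\cite{rosenthal} states
that independent real random variables $Y_i$ of mean zero satisfy
\begin{equation}\label{eq:ros}
\Bigl\|\sum_iY_i\Bigr\|_q\lesssim\max\Bigl\{\Bigl(\sum_i\E Y_i^2\Bigr)^{1/2},
\Bigl(\sum_i\E|Y_i|^q\Bigr)^{1/q}\Bigr\}.
\end{equation}
Its martingale version~\cite{burkholder}, which holds in Hilbert
space~\cite{pinelis}, states that martingale differences $u_k$ with respect to
a filtration $(\mathcal F_k)$ satisfy
\begin{equation}\label{eq:burk}
\E\Bigl\|\sum_ku_k\Bigr\|^q\lesssim
\E\Bigl(\sum_k\E\bigl[\|u_k\|^2\bigm|\mathcal F_{k-1}\bigr]\Bigr)^{q/2}
+\sum_k\E\|u_k\|^q.
\end{equation}
Finally, Pisier~\cite{pisier} proved that every martingale $(M_k)_{k=0}^T$ in a
$q$-convex space satisfies
\begin{equation}\label{eq:pisier}
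\sum_{k=1}^T\E\|M_k-M_{k-1}\|^q\lesssim\E\|M_T-M_0\|^q.
\end{equation}

\section{Independent random variables and the lower bounds}\label{sec:lower}

We begin with the part of Rosenthal's construction that we need.

\begin{lemma}\label{lem:JQ}
For every $N\in\mathbb N$ and $a\ge1$ there are linear maps $J:\R^N\to\ell_q$
and $Q:\ell_q\to\R^N$ such that $QJ$ is the identity and
\[
\|Jz\|_q\lesssim\max\{\|z\|_2,\,a\|z\|_q\},\qquad
\|Qg\|_2\le\|g\|_q,\qquad \|Qg\|_\infty\le\frac{\|g\|_q}{a}.
\]
\end{lemma}

\begin{proof}
Put $\delta=a^{-2q/(q-2)}\le1$. Let $\xi_1,\dots,\xi_N$ be independent random
variables on a finite probability space $\Omega$. Each takes the values
$\pm\delta^{-1/2}$ with probability $\delta/2$ each, and vanishes otherwise.
They are orthonormal, and with $q'=q/(q-1)$ we have
\[
\|\xi_i\|_q=\delta^{\frac1q-\frac12}=a,\qquad
\|\xi_i\|_{q'}=\delta^{\frac12-\frac1q}=1/a.
\]
The space $L_q(\Omega)$ is isometric to a $1$-complemented subspace of
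$\ell_q$, so we may work in it. Define $Jz=\sum_iz_i\xi_i$ and
$Qg=(\E g\xi_i)_{i=1}^N$. The first estimate is~\eqref{eq:ros}. The second
follows from Bessel's inequality and $\|g\|_2\le\|g\|_q$. The third is
H\"older's inequality.
\end{proof}

For $v\in\{0,1\}^N$, let $v^i$ be obtained from $v$ by changing its $i$th
coordinate.

\begin{lemma}\label{lem:cube}
Suppose that $\Phi:\{0,1\}^N\to\R^N$ satisfies $\|\Phi(v)-v\|_2\le\alpha$ and
$|\Phi_i(v)-\Phi_i(v^i)|\le\beta$ for all $v$ and $i$. Then
$2\alpha/\sqrt N+\beta\ge1$.
\end{lemma}

\begin{proof}
The $i$th coordinates of $v$ and $v^i$ differ by $1$, so
\[
1\le|\Phi_i(v)-v_i|+|\Phi_i(v^i)-(v^i)_i|+\beta.
\]
Average over $v$ and $i$, and use
$\|\Phi(v)-v\|_1\le\sqrt N\,\|\Phi(v)-v\|_2$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $1\le p\le2$, $r\ge1$ and $N\in\mathbb N$. In
$\ell_p^N\oplus_p\ell_p(\{0,1\}^N)$ consider the points
\[
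x_v=(v,0),\qquad y_v=(v,re_v)\qquad(v\in\{0,1\}^N).
\]
Let $A$ consist of the $y_v$, and let $X$ consist of the $x_v$ and the $y_v$.
Then
\[
e(X,A,\ell_q)\gtrsim\min\Bigl\{\frac{\sqrt N}{r^{p/2}},\ r^{1-p/q}\Bigr\}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:JQ} with $a=r^{p/2-p/q}$. Put $w=r^{1-p/2}$, so that
$wa=r^{1-p/q}$, and define $f(y_v)=wJv$. If $u$ and $v$ differ in $j\ge1$
coordinates, then
\[
\|f(y_u)-f(y_v)\|_q\lesssim
r\max\Bigl\{\Bigl(\frac j{r^p}\Bigr)^{1/2},\Bigl(\frac j{r^p}\Bigr)^{1/q}\Bigr\}
\le\max\{r,j^{1/p}\}\le\|y_u-y_v\|_p.
\]
The middle step uses $1/q<1/2\le1/p$. So the Lipschitz constant of $f$ is
bounded in terms of $q$.

Let $F:X\to\ell_q$ be a $K$-Lipschitz extension of $f$, and set
$\Phi(v)=QF(x_v)/w$. Since $QF(y_v)=wv$ and $\|x_v-y_v\|_p=r$, we have
\[
\|\Phi(v)-v\|_2\le Kr/w=Kr^{p/2}.
\]
Since $\|x_v-x_{v^i}\|_p=1$, we have
\[
|\Phi_i(v)-\Phi_i(v^i)|\le K/(wa)=Kr^{p/q-1}.
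\]
Lemma~\ref{lem:cube} gives $2Kr^{p/2}/\sqrt N+Kr^{p/q-1}\ge1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:finite}]
Take $N=\lfloor\log_2n\rfloor$ and define $r$ by $r^{1-p/q+p/2}=\sqrt N$. Both
terms in Proposition~\ref{prop:lower} then equal $N^{(q-p)/(pq+2q-2p)}$. This
proves~\eqref{eq:p}, and the case $p=2$ is the lower bound in~\eqref{eq:two}.
By Dvoretzky's theorem~\cite{dvoretzky}, the finite Euclidean set $X$ embeds
with distortion at most $2$ in every infinite dimensional Banach space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Only the lower bound needs proof. Take $p=2$ and $r=2\e\sqrt N$, with $N$ so
large that $r^{1-2/q}\ge1/\e$. Distinct points of $A$ are at distance at least
$\sqrt2\,r$, and $\mathrm{diam}(A)^2=N+2r^2\le2N$. Thus $A$ is
$2\e$-discrete, and its image under an embedding of distortion at most $2$ is
$\e$-discrete. Apply Proposition~\ref{prop:lower} and Dvoretzky's theorem.
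\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:net}]
By rescaling we may assume that $r^{2-2/q}=\sqrt n$. Then
\[
a:=r^{1-2/q}=\frac{\sqrt n}{r}=n^{\frac{q-2}{4(q-1)}}.
\]
Apply Lemma~\ref{lem:JQ} with this $a$ and $N=n$. Let
$\varphi:\R^n\to[0,1]^n$ replace each coordinate by its distance from
$2\mathbb Z$. This map is $1$-Lipschitz on $\ell_2^n$ and fixes $\{0,1\}^n$
pointwise. For distinct $x,y\in\cN$ we have $\|x-y\|_2\ge r$, so
\[
a\|\varphi(x)-\varphi(y)\|_q\le a\|\varphi(x)-\varphi(y)\|_2^{2/q}
\le r^{1-2/q}\|x-y\|_2^{2/q}\le\|x-y\|_2.
\]
Hence $f=J\circ\varphi$ is Lipschitz on $\cN$, with a constant depending only
on $q$.

Let $F$ be a $K$-Lipschitz extension of $f$, and let $\Phi=Q\circ F$. Given
$v\in\{0,1\}^n$, choose $x\in\cN$ within distance $r$ of $v$. Then
\[
\|\Phi(v)-v\|_2\le\|\Phi(v)-\Phi(x)\|_2+\|\varphi(x)-\varphi(v)\|_2\le(K+1)r.
\]
Also $|\Phi_i(v)-\Phi_i(v^i)|\le K/a$. Lemma~\ref{lem:cube} gives $3K+2\ge a$.
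Since $e(\ell_2^n,\cN,\ell_q)\ge1$ in any case, the lower bound follows.
\end{proof}

\section{Markov chains with short steps}\label{sec:markov}

Hilbert space does not have Markov type $q$. The next lemma provides a
substitute at one scale, for chains whose steps are short and whose variance is
controlled at every state.

\begin{lemma}\label{lem:moment}
Let $(X_k)_{k\ge0}$ be a stationary reversible Markov chain on a finite subset
of a Hilbert space, and let $T\in\mathbb N$. Suppose that, almost surely,
\[
\|X_1-X_0\|\le1\qquad\text{and}\qquad
\E\bigl[\|X_1-X_0\|^2\bigm|X_0\bigr]\le1/T.
\]
Then $\E\|X_s-X_0\|^q\lesssim1$ for every $s\le T$.
\end{lemma}

\begin{proof}
A single step has length at most $1$, so we may assume that $s$ is even. Put
$b(x)=\E[X_1-X_0\mid X_0=x]$ and, for $k\ge1$,
\[
u_k=X_{k+1}-X_k-b(X_k),\qquad v_k=X_{k-1}-X_k-b(X_k).
\]
Then $u_k-v_k=X_{k+1}-X_{k-1}$, and so
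\[
X_s-X_0=\sum_{k<s,\ k\text{ odd}}u_k-\sum_{k<s,\ k\text{ odd}}v_k.
\]
The terms of the first sum are martingale differences. By reversibility, so
are the terms of the second sum when they are read in decreasing order of $k$.
Every term has norm at most $2$ and conditional second moment at most $1/T$.
Its $q$th moment is therefore at most $2^{q-2}/T$. There are at most $T$ terms
in each sum, so the right side of~\eqref{eq:burk} is at most $1+2^{q-2}$ for
both of them.
\end{proof}

The following is a form of the metric Markov cotype inequality
of~\cite{ball,MN}. We include its short proof.

\begin{lemma}\label{lem:cotype}
Let $(X_k)_{k\ge0}$ be a stationary Markov chain on a finite set $S$. Let $Z$
be $q$-convex, $f:S\to Z$ and $T\in\mathbb N$. Put
$D=\max_{s\le T}\E\|f(X_s)-f(X_0)\|^q$. There is $g:S\to Z$ with
\[
\E\|g(X_0)-f(X_0)\|^q+T\,\E\|g(X_1)-g(X_0)\|^q\lesssim D.
\]
\end{lemma}

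\begin{proof}
Let $P$ be the transition operator, and set $g=\frac1T\sum_{s=0}^{T-1}P^sf$.
Jensen's inequality gives $\E\|g(X_0)-f(X_0)\|^q\le D$.

The sequence $M_k=(P^{T-k}f)(X_k)$, $0\le k\le T$, is a martingale, and
$\E\|M_T-M_0\|^q\le2^qD$. By~\eqref{eq:pisier} and stationarity,
\[
\sum_{s=0}^{T-1}\E\bigl\|(P^sf)(X_1)-(P^{s+1}f)(X_0)\bigr\|^q\lesssim D.
\]
By convexity, $\E\|g(X_1)-(Pg)(X_0)\|^q\lesssim D/T$. Finally,
$Pg-g=(P^Tf-f)/T$, so $\E\|(Pg)(X_0)-g(X_0)\|^q\le D/T^q$. Adding the last two
estimates bounds the second term.
\end{proof}

We now combine the two lemmas. The resulting statement does not involve the
dimension.

\begin{prop}\label{prop:holder}
Let $S$ be a subset of a Hilbert space, let $Z$ be a $q$-convex Banach space,
and let $r>0$. Suppose that $f:S\to Z$ satisfies
\begin{equation}\label{eq:coarse}
\|f(x)-f(y)\|\le\|x-y\|+r\qquad(x,y\in S).
\end{equation}
Then there is $G:S\to Z$ such that, for all $x,y\in S$,
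\[
\|G(x)-f(x)\|\lesssim r,\qquad
\|G(x)-G(y)\|\lesssim r^{1-2/q}\|x-y\|^{2/q}+\|x-y\|.
\]
\end{prop}

\begin{proof}
Rescale so that $r=1$. When $\|x-y\|>1$, the second conclusion follows from the
first and~\eqref{eq:coarse}. It therefore suffices to find $G$ for which all
the numbers
\begin{equation}\label{eq:list}
\|G(x)-f(x)\|^q\quad(x\in S),\qquad
\frac{\|G(x)-G(y)\|^q}{\|x-y\|^2}\quad(x,y\in S,\ 0<\|x-y\|\le1)
\end{equation}
are bounded by a constant.

Suppose first that $S$ is finite. Each number in~\eqref{eq:list} is a convex
function of $G$. By the separation theorem, it is enough to bound any one
prescribed weighted average of these numbers, with $G$ allowed to depend on the
weights. Denote the weights by $\alpha_x\ge0$ and $\beta_{xy}\ge0$, with total
mass $1$. Here $\beta_{xy}=0$ unless $0<\|x-y\|\le1$. We may assume that
$\beta_{xy}=\beta_{yx}$. Mixing with the uniform measure on $S$, at the cost of
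a factor $2$, we may also assume that every $\alpha_x$ is positive.

Put $\pi_x=\alpha_x+\sum_y\beta_{xy}$, which is a probability vector. For
$x\ne y$ define
\[
P_{xy}=\frac{\beta_{xy}}{T\,\pi_x\|x-y\|^2}.
\]
Choose the integer $T$ so large that $\sum_{y\ne x}P_{xy}\le1$ for every $x$,
and put the remaining mass on $P_{xx}$. The stationary chain $(X_k)$ with
transition matrix $P$ and initial law $\pi$ is reversible. Its steps have
length at most $1$, and
\[
\sum_yP_{xy}\|x-y\|^2=\frac1{T\pi_x}\sum_y\beta_{xy}\le\frac1T.
\]
By Lemma~\ref{lem:moment} and~\eqref{eq:coarse}, the quantity $D$ of
Lemma~\ref{lem:cotype} is bounded by a constant. That lemma yields $g:S\to Z$
with
\[
\sum_x\pi_x\|g(x)-f(x)\|^q
+\sum_{x\ne y}\beta_{xy}\frac{\|g(x)-g(y)\|^q}{\|x-y\|^2}\lesssim1.
\]
Since $\alpha_x\le\pi_x$, this is the required bound.

For general $S$, construct a map $G_{S'}$ on each finite $S'\subseteq S$. Take
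an ultrafilter on the finite subsets of $S$ that contains
$\{S':S'\supseteq S''\}$ for every finite $S''$. The vectors $G_{S'}(x)$ stay
in a fixed ball around $f(x)$, and $Z$ is reflexive. They therefore have a weak
limit $G(x)$ along the ultrafilter. The bounds on~\eqref{eq:list} pass to the
limit because the norm is weakly lower semicontinuous.
\end{proof}

\section{Averaging over balls and the upper bounds}\label{sec:upper}

Averaging over a Euclidean ball of radius $R$ has a derivative that depends
only on increments of length about $R/\sqrt n$. This turns the H\"older bound
of Proposition~\ref{prop:holder} into a Lipschitz bound.

\begin{lemma}\label{lem:ball}
Let $Z$ be a $q$-convex Banach space and $r,R>0$. Suppose that
$S\subseteq\ell_2^n$ and $f:S\to Z$ satisfy~\eqref{eq:coarse}. Let $U$ be an
open set such that the closed ball $B(x,R)$ lies in $S$ for every $x\in U$.
There is a differentiable map $H:U\to Z$ such that, for all $x\in U$,
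\[
\|H(x)-f(x)\|\lesssim r+R,\qquad
\|DH(x)\|\lesssim1+\Bigl(\frac{r\sqrt n}{R}\Bigr)^{1-2/q}.
\]
\end{lemma}

\begin{proof}
Let $G$ be given by Proposition~\ref{prop:holder}. It is continuous. Define
$H(x)$ to be the average of $G$ over $B(x,R)$. For $y\in B(x,R)$ we have
$\|G(y)-f(x)\|\lesssim r+R$, which gives the first estimate.

Let $\theta$ be uniform on the unit sphere, and fix a unit vector $u$. By the
divergence theorem, applied to smooth approximations of $G$,
\[
DH(x)u=\frac nR\,\E\bigl[\langle\theta,u\rangle\,G(x+R\theta)\bigr].
\]
The reflected vector $\theta'=\theta-2\langle\theta,u\rangle u$ is also
uniform, and $\langle\theta',u\rangle=-\langle\theta,u\rangle$. Hence
\[
DH(x)u=\frac n{2R}\,\E\bigl[\langle\theta,u\rangle
\bigl(G(x+R\theta)-G(x+R\theta')\bigr)\bigr].
\]
The two arguments of $G$ are at distance $2R|\langle\theta,u\rangle|$.
Therefore
\[
\|DH(x)u\|\lesssim\frac nR\Bigl(r^{1-2/q}R^{2/q}\,
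\E|\langle\theta,u\rangle|^{1+2/q}+R\,\E\langle\theta,u\rangle^2\Bigr).
\]
We have $\E\langle\theta,u\rangle^2=1/n$. Since $1+2/q<2$, it follows that
$\E|\langle\theta,u\rangle|^{1+2/q}\le n^{-1/2-1/q}$. This gives the second
estimate.
\end{proof}

For a net, we may average at a radius much larger than the mesh and correct the
result at the net points afterwards.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:net}]
Rescale so that $\cN$ is a $1$-net, and let $f:\cN\to Z$ be $1$-Lipschitz. For
each $x\in\ell_2^n$ choose a nearest point $\nu(x)\in\cN$. Then $f\circ\nu$
satisfies~\eqref{eq:coarse} on $\ell_2^n$ with $r=2$.

Apply Lemma~\ref{lem:ball} with $R=n^{\frac{q-2}{4(q-1)}}$. This value
satisfies $R\ge1$ and $(\sqrt n/R)^{1-2/q}=R$. We obtain a map
$H:\ell_2^n\to Z$ with Lipschitz constant $\lesssim R$ such that
$\|H(a)-f(a)\|\lesssim R$ for $a\in\cN$. Define
\[
F(x)=H(x)+\sum_{a\in\cN}\max\{0,1-2\|x-a\|_2\}\,\bigl(f(a)-H(a)\bigr).
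\]
The open balls of radius $1/2$ around the points of $\cN$ are disjoint. Thus
$F$ extends $f$ and has Lipschitz constant $\lesssim R$.
\end{proof}

For a general set, we average at a radius comparable to the distance from the
set.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:finite}]
Let $A\subseteq\ell_2^n$ be nonempty, and let $f:A\to Z$ be $1$-Lipschitz. We
may assume that $A$ is closed. Write $d(x)$ for the distance from $x$ to $A$,
and choose a nearest point $\nu(x)\in A$.

For $j\in\mathbb Z$, the map $f\circ\nu$ satisfies~\eqref{eq:coarse} on
$\{d<2^{j+3}\}$ with $r=2^{j+4}$. Apply Lemma~\ref{lem:ball} with $R=2^j$ and
$U_j=\{d<2^{j+2}\}$. We get $H_j:U_j\to Z$ with
\begin{equation}\label{eq:Hj}
\|H_j(x)-f(\nu(x))\|\lesssim2^j,\qquad
\|DH_j(x)\|\lesssim n^{\frac12-\frac1q}.
\end{equation}
For $x\notin A$ put
\[
\psi_j(x)=\max\{0,1-|\log_2d(x)-j|\},\qquad F(x)=\sum_j\psi_j(x)H_j(x),
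\]
and set $F=f$ on $A$. The functions $\psi_j$ sum to $1$ off $A$. Each is
$O(2^{-j})$-Lipschitz and vanishes unless $2^{j-1}<d(x)<2^{j+1}$.

Near a point $x_0\notin A$ at most three of the $\psi_j$ are nonzero, and
\[
F(x)-f(\nu(x_0))=\sum_j\psi_j(x)\bigl(H_j(x)-f(\nu(x_0))\bigr).
\]
By~\eqref{eq:Hj}, the $j$th bracket has norm $\lesssim2^j$ near $x_0$. So $F$
is locally Lipschitz off $A$, with constant $\lesssim n^{1/2-1/q}$. This proves
the desired bound for any two points whose connecting segment misses $A$.

Also by~\eqref{eq:Hj}, we have $\|F(x)-f(\nu(x))\|\lesssim d(x)$. Hence
$\|F(x)-f(a)\|\lesssim\|x-a\|_2$ for all $x$ and all $a\in A$. If the segment
from $x$ to $y$ contains a point $a\in A$, apply this estimate to $x$ and to
$y$. We conclude that $e(\ell_2^n,Z)\lesssim n^{1/2-1/q}$.

Now let $A\subseteq\ell_2$ have at most $n$ points. By the
Johnson--Lindenstrauss lemma~\cite{JL}, there are $k\lesssim\log n$ and a
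$2$-Lipschitz map $h:A\to\ell_2^k$ that does not decrease distances. By
Kirszbraun's theorem~\cite{kirszbraun}, $h$ extends to a $2$-Lipschitz map
$\tilde h:\ell_2\to\ell_2^k$. Extend the $1$-Lipschitz map $f\circ h^{-1}$ from
$h(A)$ to $\ell_2^k$ by the bound just proved, and compose with $\tilde h$.
This gives $e_n(\ell_2,Z)\lesssim(\log n)^{1/2-1/q}$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

\begin{enumerate}
\item Is $e(\ell_2^n,\ell_q)\asymp n^{\frac{q-2}{4(q-1)}}$? We expect so. The
proof for nets averages over balls whose radius is much larger than the error
in~\eqref{eq:coarse}. For a general set such balls reach points far from the
set, and there the nearest point map has an error comparable to the radius.

\item Do nets have the largest extension constant among subsets of $\ell_2^n$,
up to a constant factor, when the target ranges over all Banach spaces? A
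positive answer would settle the growth of $\sup_Ze(\ell_2^n,Z)$, which is
known to lie between $n^{1/4}$ and $n^{1/2}$; see~\cite{MN,LN}.

\item For $p$ close to $1$, or for $p<2$ and $q$ close to $2$, the exponent
in~\eqref{eq:p} is smaller than $1/p-1/2$. Our examples do not decide the
conjecture of Naor and Rabani in these ranges.

\item The map of Lemma~\ref{lem:JQ} takes values in $\ell_q^m$ with $m$
exponential in $N$. Our lower bounds therefore say little about the growth of
$e(\ell_2,\ell_q^m)$ as a function of $m$. What is its exact order?
\end{enumerate}

\end{document}
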